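\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Sharp degree-sum conditions for a spanning jellyfish}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em jellyfish} is a cycle with pendant edges at one of its vertices. Kim, Kostochka and Luo proved that for $n\ge13$, a $2$-connected $n$-vertex graph has a spanning jellyfish if any two nonadjacent vertices have degree sum at least $(2n-3)/3$. Let $\sigma_k$ be the least degree sum of $k$ independent vertices. We show that the weaker condition $\sigma_3\ge n-1$ suffices for every $n$, and that every connected graph with $\sigma_3\ge n-2$ has a spanning broom.

For large $n$ we also treat all higher connectivities: a spanning jellyfish is forced by $\sigma_4\ge n+2$ in $3$-connected graphs and by $\sigma_4\ge n+1$ in $4$-connected graphs. All four bounds are sharp. It follows that, for large $n$, the minimum degree threshold for $k$-connected graphs is $\lceil (n+2)/4\rceil$ if $k=3$ and $\lceil (n+1)/4\rceil$ if $4\le k\le n/4$. This answers a question of Kim, Kostochka and Luo for large $n$.
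\end{abstract}

\section{Introduction}

\subsection{Terminology and known results}

We write $d(v)$ for the degree of $v$, $\delta(G)$ for the minimum degree of $G$, and $\alpha(G)$ for its independence number. Let $\sigma_k(G)$ be the least degree sum of $k$ pairwise nonadjacent vertices, with $\sigma_k(G)=\infty$ if $\alpha(G)<k$. Let $p(G)$ and $c(G)$ be the numbers of vertices in a longest path and a longest cycle, with $c(G)=0$ for forests. A vertex {\em dominates} a set if it is adjacent to every vertex of the set.

A {\bf jellyfish} is a cycle together with any number of pendant edges at one vertex. A {\bf broom} is a path together with any number of pendant edges at one end. So $G$ has a spanning jellyfish exactly when some vertex of some cycle dominates all vertices off that cycle. A spanning jellyfish contains a spanning broom.

Dirac's condition $\delta(G)\ge n/2$ for a hamiltonian cycle~\cite{D} can be relaxed considerably for these spanning subgraphs. Flandrin, Kaiser, Ku\v{z}el, Li and Ryj\'a\v{c}ek~\cite{FKKLR} asked for degree conditions that force a spanning broom. Chen, Ferrara, Hu, Jacobson and Liu gave the following answer.

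\begin{thm}[\cite{CFHJL}]\label{chen}
For $n\ge56$, every connected $n$-vertex graph with $\delta(G)\ge (n-2)/3$ has a spanning broom.
\end{thm}

They also found a spanning jellyfish under an additional hypothesis on $p(G)-c(G)$. Kim, Kostochka and Luo obtained a theorem without such a hypothesis.

\begin{thm}[\cite{KKL}]\label{kkl}
Let $G$ be a graph with $n\ge13$ vertices and $\sigma_2(G)\ge(2n-3)/3$. If $G$ is $2$-connected, then it has a spanning jellyfish. If $G$ is connected, then it has a spanning broom.
\end{thm}

They asked for the least $f_k(n)$ such that every $k$-connected $n$-vertex graph with minimum degree at least $f_k(n)$ has a spanning jellyfish, and singled out the case $k=3$. They gave a lower bound of about $n/4$. We know of no earlier upper bound below the one of about $n/3$ that follows from Theorem~\ref{kkl}.

\subsection{Our results}

\begin{thm}\label{main}
Every $2$-connected $n$-vertex graph $G$ with $\sigma_3(G)\ge n-1$ has a spanning jellyfish.
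\end{thm}

\begin{thm}\label{broom}
Every connected $n$-vertex graph $G$ with $\sigma_3(G)\ge n-2$ has a spanning broom.
\end{thm}

Since $\sigma_3\ge\frac32\sigma_2$, the hypothesis of Theorem~\ref{kkl} gives $\sigma_3\ge\lceil n-3/2\rceil=n-1$. Thus these two theorems imply Theorems~\ref{chen} and~\ref{kkl}, and remove their restrictions on $n$. To our recollection, the statement of Theorem~\ref{broom} was conjectured in~\cite{CFHJL}.

With higher connectivity, the required average degree of an independent set drops from $n/3$ to $n/4$.

\begin{thm}\label{high}
There is $n_0$ such that a graph $G$ with $n\ge n_0$ vertices has a spanning jellyfish whenever
\begin{enumerate}[label={\rm(\alph*)}]
\item $G$ is $3$-connected and $\sigma_4(G)\ge n+2$, or
\item $G$ is $4$-connected and $\sigma_4(G)\ge n+1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{fk}
For all sufficiently large $n$, we have $f_3(n)=\lceil\frac{n+2}4\rceil$, and $f_k(n)=\lceil\frac{n+1}4\rceil$ for every $k$ with $4\le k\le n/4$.
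\end{cor}

For $k>n/4$ and large $n$, Theorem~\ref{high} shows that no degree condition is needed. The following examples show that our bounds are sharp and give the lower bounds in Corollary~\ref{fk}. The second example, and the first one for $k=2$, come from~\cite{KKL}.

\begin{rem}\rm
(1) Let $k\in\{2,3\}$. Take $k+1$ disjoint cliques, each of order at least $k$, and further vertices $t_1,\dots,t_k$. Join $t_j$ to all but the $j$th vertex of each clique. This graph is $k$-connected. Every cycle misses a whole clique, and no $t_j$ dominates a clique, so there is no spanning jellyfish. We have $\sigma_3=n-2$ for $k=2$ and $\sigma_4=n+1$ for $k=3$. For $k=3$ and equal cliques, $n\equiv3\pmod4$ and $\delta=(n+1)/4$.

(2) Take independent sets $V_1,\dots,V_4$ with $|V_1|,|V_4|\ge|V_2|=|V_3|=\lfloor n/4\rfloor$, and join $V_i$ completely to $V_{i+1}$ for $i\le3$. The connectivity and the minimum degree are $\lfloor n/4\rfloor$, and $\sigma_4=n$ when $4$ divides $n$. Suppose a spanning jellyfish has its center in $V_1\cup V_2$. Its cycle must contain $V_4$, so it lies in $V_3\cup V_4$ and misses the center. By symmetry, there is no spanning jellyfish.

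(3) Attach a clique at each vertex of a triangle, so that the three cliques are disjoint and have order at least $2$. Then $\sigma_3=n-3$. Every spanning tree has three leaves no two of which have a common neighbor, so there is no spanning broom.
\end{rem}

The paper is organized as follows. Section~\ref{prelim} lists the results we use. Section~\ref{trace} proves Theorem~\ref{main} for graphs with a hamiltonian path, and Section~\ref{nontrace} completes the proofs of Theorems~\ref{main} and~\ref{broom}. The counting of shifted neighborhoods there is classical; see~\cite{B,EHKS}. From~\cite{CFHJL,KKL} we take the idea of applying the Hopping Lemma and then swapping vertices into the cycle, although we find the swaps by Hall's Theorem. Section~\ref{sechigh} proves Theorem~\ref{high}. Its division of the graph into well-connected parts is in the spirit of K\"uhn, Lo, Osthus and Staden~\cite{KLOS}.

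\section{Preliminaries}\label{prelim}

We write $u\sim v$ if $u$ and $v$ are adjacent, and $d_S(v)$ for the number of neighbors of $v$ in $S$. On an oriented path or cycle, $v^+$ and $v^-$ are the successor and predecessor of $v$, and $S^+=\{v^+:v\in S\}$.

We need only the following case of the Hopping Lemma.

\begin{lemma}[Woodall~\cite{W}]\label{hop}
Let $C$ be a cycle that misses exactly one vertex $z$ of a nonhamiltonian graph. Then there is $X\subseteq V(C)$, with no two vertices consecutive on $C$, such that $N(z)\subseteq X$, and $N(v)\subseteq X$ whenever $v\in V(C)$ and $v^-,v^+\in X$.
\end{lemma}

A graph $G$ is {\em $1$-tough} if $G-T$ has at most $|T|$ components for every vertex cut $T$.

\begin{thm}\label{tough}
Let $G$ be $k$-connected, where $k\ge3$.
\begin{enumerate}[label={\rm(\alph*)}]
\item {\rm(Chv\'atal and Erd\H{o}s~\cite{CE})} If $\alpha(G)\le k$, then $G$ is hamiltonian.
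\item {\rm(Bigalke and Jung~\cite{BJ})} If $\alpha(G)\le k+1$ and $G$ is $1$-tough, then $G$ is hamiltonian or is the Petersen graph.
\end{enumerate}
\end{thm}

\begin{thm}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{kot}
For each $\eta>0$ there is $\tau>0$ such that the following holds for each $\nu\in(0,\tau]$ and all sufficiently large $N$. Let $D$ be an $N$-vertex digraph with all indegrees and outdegrees at least $\eta N$. Suppose that for every set $P$ with $\tau N<|P|<(1-\tau)N$, at least $|P|+\nu N$ vertices have at least $\nu N$ inneighbors in $P$. Then $D$ is hamiltonian.
\end{thm}

We also use two standard facts; see~\cite{S}.
\begin{itemize}
\item (Mendelsohn--Dulmage.) If sets $S$ and $T$ on opposite sides of a bipartite graph are each covered by a matching, then one matching covers $S\cup T$.
\item (Hoffman.) Give each arc of a network a lower bound and an upper bound, the first at most the second. A circulation within these bounds exists if, for every set of nodes, the lower bounds of the entering arcs sum to at most the upper bounds of the leaving arcs.
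\end{itemize}

\section{Graphs with a hamiltonian path}\label{trace}

\begin{lemma}\label{tracelem}
Theorem~\ref{main} holds if $G$ has a hamiltonian path.
\end{lemma}

Throughout this section, $G$ is a counterexample to this lemma. In particular, every cycle misses at least two vertices. A path $Q$ is a {\bf handle} of a cycle $C$ if $V(Q)=V(G)\setminus V(C)$ and $xQy$ is a path for some distinct $x,y\in V(C)$.

\subsection{Finding a handle}

\begin{claim}
Some cycle of $G$ has a handle.
\end{claim}

\begin{proof}
For a hamiltonian path $v_1\dots v_n$, let $i$ be the largest index with $v_1\sim v_i$ and $j$ the smallest with $v_n\sim v_j$. If $j<i$, then $v_{j+1}\dots v_{i-1}$ is a handle of $v_1\dots v_jv_n\dots v_iv_1$. So assume that $i\le j$ for every hamiltonian path, and choose one minimizing $j-i$. We have $3\le i\le j\le n-2$.

Since $v_i$ is not a cut vertex, some $v_h$ with $h<i$ has a neighbor after $v_i$. Take the largest such $h$. There is no $v_h,v_i$-path with vertex set $\{v_1,\dots,v_i\}$, since appending $v_{i+1}\dots v_n$ to it would increase $i$ and keep $j$. Hence $h\ge2$, and $w=v_{h+1}$ is not adjacent to $v_1$. So $h+1<i$, and $N(w)\subseteq\{v_1,\dots,v_i\}$.

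For $k<h$, the edges $wv_k$ and $v_1v_{k+1}$ are not both present, because of the path $v_h\dots v_{k+1}v_1\dots v_kw\dots v_i$. For $h<k<i$, the edges $v_1v_k$ and $wv_{k+1}$ are not both present, because of $v_h\dots v_1v_k\dots wv_{k+1}\dots v_i$. The only other edges at $v_1$ or $w$ are $wv_h$ and $v_1v_i$. Thus $d(v_1)+d(w)\le i$.

Symmetrically, there is $w'\in\{v_{j+1},\dots,v_{n-3}\}\cup\{v_{n-2}\}$ after $v_j$ with $w'\not\sim v_n$, $N(w')\subseteq\{v_j,\dots,v_n\}$ and $d(v_n)+d(w')\le n-j+1$. The vertices $v_1,w,w',v_n$ are independent and have degree sum at most $n+1$. So $n-1\le\frac34(n+1)$, that is, $n\le7$. As $i\ge4$ and symmetrically $n-j+1\ge4$, we get $n=7$, $i=j=4$, $w=v_3$, $w'=v_5$ and $v_2\sim v_6$. Then $v_4$ dominates the vertices off the cycle $v_4v_1v_2v_6v_7v_4$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{tracelem}}

Choose an oriented cycle $C$, a handle $Q=q_1\dots q_s$, and distinct $x,y\in V(C)$ with $x\sim q_1$ and $y\sim q_s$. Let $A$ and $B$ be the sets of inner vertices of the arcs from $x$ to $y$ and from $y$ to $x$. We make the choice so that $s$ is minimum and, subject to this, $|A|$ is minimum.

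Call a cycle {\bf forbidden} if it misses at most one vertex or has a handle with fewer than $s$ vertices. No cycle of $G$ is forbidden. In particular, $m=|A|$ and $\ell=|B|$ are at least $s$, and $s\ge2$.

An {\bf $A$-path} is a path $a_1\dots a_m$ on $A$ with $a_m\sim y$. A {\bf $B$-path} is a path $b_1\dots b_\ell$ on $B$ with $b_\ell\sim x$. The two arcs of $C$ give the {\em original} $A$-path and $B$-path, denoted $P_A$ and $P_B$. Given an $A$-path and a $B$-path, put $a=a_1$, $b=b_1$, $a_{m+1}=y$ and $b_{\ell+1}=x$. Then the following hold, whenever the indices make sense.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Neither $a$ nor $b$ has a neighbor in $Q$.
\item\label{F2} If $b\sim a_i$, then $a\not\sim a_{i+1},a_{i+2}$. If $a\sim b_i$, then $b\not\sim b_{i+1},b_{i+2}$. In particular, $a\not\sim b$.
\end{enumerate}
Indeed, if $a\sim q_j$, then $xq_1\dots q_ja_1\dots a_myP_Bx$ is forbidden. If $b\sim a_i$ and $a\sim a_{i+h}$ with $h\in\{1,2\}$, then $xQa_{m+1}\dots a_{i+h}a_1\dots a_ib_1\dots b_\ell x$ is forbidden. The other statements are symmetric.

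Call $a_i\in A$ {\bf free} if $b\not\sim a_i$ and $a\not\sim a_{i+1}$. Call $b_i\in B$ {\bf free} if $a\not\sim b_i$ and $b\not\sim b_{i+1}$. Let $\gamma_A$ be the number of free vertices in $A$, plus one if $a\not\sim x$. Let $\gamma_B$ be the number of free vertices in $B$, plus one if $b\not\sim y$. By \ref{F1} and \ref{F2},
\begin{equation}\label{ab}
d(a)+d(b)=(m+1-\gamma_A)+(\ell+1-\gamma_B)=n-s-\gamma_A-\gamma_B.
\end{equation}

\begin{claim}\label{gain}
Some $A$-path has $\gamma_A\ge1$ with every $B$-path. Some $B$-path has $\gamma_B\ge1$ with every $A$-path.
\end{claim}

\begin{proof}
We prove the first statement; the second is symmetric. We are done if some $A$-path starts at a nonneighbor of $x$, so assume none does. We show that $A$ then always contains a free vertex. Suppose it does not. Let $h$ be the least index with $b\sim a_h$, or $h=m+1$ if $b$ has no neighbor in $A$. Then $a\sim a_{i+1}$ for all $i<h$. So each $a_i$ with $i<h$ starts an $A$-path $a_i\dots a_1a_{i+1}\dots a_m$, and is therefore adjacent to $x$. But these are the only vertices off the cycle $xQya_m\dots a_hb_1\dots b_\ell x$, or off $xQyP_Bx$ if $h=m+1$. This gives a spanning jellyfish.
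\end{proof}

Let $E_x$ be the set of last vertices of hamiltonian paths of $G[V(Q)]$ that start at a neighbor of $x$. Define $E_y$ in the same way. By the minimality of $|A|$, no vertex of $E_x\cup E_y$ has a neighbor in $A$. We claim that
\begin{equation}\label{q}
\text{some $q\in E_y$ has }d(q)\le s+d_B(q).
\end{equation}
The vertex $q_1\in E_y$ will do unless it is adjacent to $y$ and to all of $q_2,\dots,q_s$. In that case $q_1,\dots,q_{s-1}\in E_y$. One of them is not adjacent to $y$, since $y$ does not dominate $Q$, and we take it as $q$.

The vertices $a,b,q$ are independent. Fix an $A$-path as in Claim~\ref{gain}. By \eqref{ab} and \eqref{q},
\[
d(a)+d(b)+d(q)\le n-1+d_B(q)-\gamma_B.
\]
So it suffices to find a $B$-path with $\gamma_B\ge d_B(q)+1$.

\medskip\noindent
{\bf Case 1:} No vertex of $E_x\cup E_y$ has a neighbor in $B$. Then $d_B(q)=0$, and Claim~\ref{gain} provides the $B$-path.

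\medskip\noindent
{\bf Case 2:} Some vertex of $E_x\cup E_y$ has a neighbor in $B$. Reversing $C$ and $Q$ interchanges $x$ and $y$ and keeps $A$ and $B$. So we may assume, before choosing $q$ and the $A$-path, that some $q^*\in E_x$ has a neighbor in $B$. We use the original $B$-path, and establish three more facts.
\begin{enumerate}[label=(F\arabic*),start=3]
\item\label{F3} If $b_i$ has a neighbor in $Q$, then $i<\ell$ and $a,b\not\sim b_{i+1}$.
\item\label{F4} If $q\sim b_i$, then $b\not\sim b_{i+h}$ for $2\le h\le s$.
\item\label{F5} If $q^*\sim b_i$, then $i+s\le\ell$, $a\not\sim b_{i+2}$, and $b_{i-1},b_{i+1}$ have no neighbors in $Q$.
\end{enumerate}
For \ref{F3}, let $q_j\sim b_i$. If $i=\ell$, insert $q_j\dots q_1$ into the edge $b_\ell x$ of $C$. If $a\sim b_{i+1}$, take $xq_1\dots q_jb_i\dots b_1ya_m\dots a_1b_{i+1}\dots b_\ell x$. If $b\sim b_{i+1}$, take $yq_s\dots q_jb_i\dots b_1b_{i+1}\dots b_\ell xP_Ay$. Each of these cycles is forbidden.

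For \ref{F4}, let $Q'$ be a path on $V(Q)$ from a neighbor of $y$ to $q$. If $b\sim b_{i+h}$, then $yQ'b_i\dots b_1b_{i+h}\dots b_{\ell+1}P_Ay$ is forbidden.

For \ref{F5}, let $Q^*$ be a path on $V(Q)$ from a neighbor of $x$ to $q^*$. The cycle that follows $xQ^*b_i\dots b_1y$ and returns to $x$ along $P_A$ misses only $b_{i+1}\dots b_\ell$. Hence $\ell-i\ge s$. If $a\sim b_{i+2}$, then $xQ^*b_i\dots b_1ya_m\dots a_1b_{i+2}\dots b_\ell x$ is forbidden. If $b_{i-1}$ or $b_{i+1}$ has a neighbor in $Q$, then a final segment of $Q^*$ can be inserted into $C$ next to $b_i$. This again gives a forbidden cycle.

By \ref{F3} and \ref{F4}, the successor of each neighbor of $q$ in $B$ is a free vertex of $B$. We need one more free vertex. Let $q^*\sim b_i$.

Suppose $q\not\sim b_i$. If $a\not\sim b_i$, then $b_i$ is free by \ref{F3}. If $a\sim b_i$, then $b_{i+1}$ is free by \ref{F2} and \ref{F3}. By \ref{F5}, neither vertex is the successor of a neighbor of $q$.

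Suppose $q\sim b_i$. No vertex of $C$ dominates $Q$. If $s=2$, this forces $q=q_1$ and $q^*=q_2$, and then $b_i$ dominates $Q$. So $s\ge3$. Now \ref{F4} and \ref{F5} show that $b_{i+2}$ is free and is not the successor of a neighbor of $q$.

Thus $\gamma_B\ge d_B(q)+1$, which proves Lemma~\ref{tracelem}.\qed

\section{Proofs of Theorems~\ref{main} and~\ref{broom}}\label{nontrace}

A hamiltonian path is a broom. So, by Lemma~\ref{tracelem}, we may assume in this section that $G$ is connected, has no hamiltonian path, and satisfies $\sigma_3(G)\ge n-2$. Put $p=p(G)$ and $c=c(G)$. Then $c\le p-1$, and both theorems follow from the two lemmas below.

\subsection{The case $c=p-1$}

\begin{lemma}
If $c=p-1$, then $G$ has a spanning jellyfish, or $\delta(G)=1$ and $G$ has a spanning broom.
\end{lemma}

\begin{proof}
Let $C$ be a longest cycle, $R=V(G)\setminus V(C)$ and $t=|R|\ge2$. Since $p=c+1$, the set $R$ is independent, and
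\begin{equation}\label{nopath}
\text{no path with vertex set $V(C)$ has both ends in $N(R)$.}
\end{equation}
So identifying $R$ to a single vertex gives a nonhamiltonian graph. Let $X$ be the set that Lemma~\ref{hop} gives for this graph, and let $m=|X|$.

A {\bf slot} is a position on $C$ between two vertices of $X$. Let $r\le m$ be the number of slots. Let $Y$ consist of $R$ and the vertices in the slots. Then $|Y|=r+t$, $Y\cap X=\emptyset$ and $N(Y)\subseteq X$. Also $c\ge3m-r$. For $y\in Y$, put $\bar d(y)=m-d(y)$. Any three distinct vertices of $Y$ are independent, so
\begin{equation}\label{three}
\bar d(y)+\bar d(y')+\bar d(y'')\le3m-(n-2)\le r-t+2.
\end{equation}

\noindent
{\bf Case 1:} $R=\{y,y'\}$. We may assume that $N(y)\cap N(y')=\emptyset$.

Suppose $r=0$, and put $U=N(R)$. Then $|U|\ge2$, and vertices of $U$ are at distance at least $3$ on $C$. By \eqref{nopath}, $U^+$ is independent. Each $w\in U^+$ is nonadjacent to $y$ and $y'$, so $d(w)\ge n-2-d(y)-d(y')=c-|U|$. Hence $w$ dominates $V(C)\setminus U^+$. For distinct $u,v\in U$, the path $uu^-\dots v^+v^-\dots u^+v$ now contradicts \eqref{nopath}.

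So $r\ge1$. Since $\bar d(y)+\bar d(y')\ge m\ge r$, inequality \eqref{three} shows that $m=r$, that $N(y)$ and $N(y')$ partition $X$, and that every vertex of $Y\setminus R$ dominates $X$. Thus $C$ alternates between $X$ and $Y\setminus R$. If, say, $d(y)\ge2$, then some cycle misses only $y'$ and one vertex of $Y\setminus R$. These two vertices have a common neighbor, so we have a spanning jellyfish. Otherwise $d(y)=d(y')=1$, and $C$ is a $4$-cycle with $y,y'$ attached at opposite vertices. Then $G$ has a spanning broom.

\medskip\noindent
{\bf Case 2:} $t\ge3$. By \eqref{three}, $r\ge1$. Let $a_1\ge a_2\ge a_3$ be the three largest values of $\bar d$ on $Y$, and let $\bar d(y_1)=a_1$. If $a_3=0$, then there are at most $r-1<m$ nonedges between $X$ and $Y$. So some vertex of $X$ dominates $R$, and we are done. Assume $a_3\ge1$. Then \eqref{three} gives $r-2a_2\ge a_3+t-2\ge2$.

For $x\in X$, let $b(x)=|Y\setminus N(x)|$. We claim that there is $x\in X$ such that
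\begin{equation}\label{center}
b(x)\le r-2a_3,\quad\text{and}\quad x\sim y_1\text{ if }2a_1\ge r.
\end{equation}
If $2a_1<r$, we average over $X$. By \eqref{three}, $a_3\le(r-1)/3$, and some $x$ has
\[
b(x)\le\frac{(r+t)(r-t+2)}{3m}\le\frac{(r+3)(r-1)}{3r}<\frac{r+2}3\le r-2a_3.
\]
If $2a_1\ge r$, we average over $N(y_1)$, which has $m-a_1>a_2+a_3$ vertices. The number of nonedges between $N(y_1)$ and $Y$ is at most $a_2+(r+t-2)a_3\le(a_2+a_3)(r+t-1)/2$. So some $x\in N(y_1)$ has
\[
b(x)<\frac{r+t-1}2\le a_1+t-2\le r-2a_3.
\]
This proves \eqref{center}.

Say that $y\in Y$ {\em fits} a slot if it is adjacent to the two vertices of $X$ beside the slot. Then $y$ fits at least $r-2\bar d(y)$ slots. Each vertex of $Y\setminus N(x)$ fits at least one slot. Among any two of them, one fits at least $r-2a_2\ge2$ slots. Among any three, one fits at least $r-2a_3\ge|Y\setminus N(x)|$ slots. By Hall's Theorem, $Y\setminus N(x)$ can be matched into the slots.

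The cycle $C$ itself matches all slots into $Y$. By the Mendelsohn--Dulmage Theorem, we can refill all slots with distinct vertices of $Y$ that fit them, using every vertex of $Y\setminus N(x)$. The resulting cycle contains $x$ and misses only neighbors of $x$.
\end{proof}

\subsection{The case $c\le p-2$}

\begin{lemma}
If $c\le p-2$, then $G$ has a spanning broom. If in addition $G$ is $2$-connected and $\sigma_3(G)\ge n-1$, then $G$ has a spanning jellyfish.
\end{lemma}

\begin{proof}
If $p\le3$, then $G$ is a star, so let $p\ge4$. For a longest path $P=v_1\dots v_p$, put
\[
H=V(G)\setminus V(P),\qquad A=\{v_i:v_1\sim v_{i+1}\},\qquad B=\{v_i:v_p\sim v_{i-1}\}.
\]
Each vertex of $A\cup B$ is an end of a path on $V(P)$, and so has no neighbor in $H$. Since $c\le p-2$, we have $v_1\not\sim v_p$ and $A\cap B=\emptyset$. Also, $v_i\in A$ implies $v_{i+1}\notin B$. For $z\in H$, call the vertices outside $A\cup B\cup N(z)\cup\{z\}$ {\bf $z$-free}. Their number is
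\begin{equation}\label{zfree}
n-1-d(v_1)-d(v_p)-d(z)\le n-1-\sigma_3(G).
\end{equation}

Let $x$ and $x'$ be the first and last vertices of $P$ with a neighbor in $H$. Let $L$ be the part of $P$ before $x$, and $L'$ the part after $x'$. We make two observations, which hold symmetrically for $L'$, $B$ and $x'$.
\begin{enumerate}[label=(\roman*)]
\item If $L\not\subseteq A$, then the first vertex of $L\setminus A$ is not in $B$. So it is $z$-free for every $z\in H$.
\item If $L\subseteq A$ and some $v_i\in L$ is not adjacent to $x$, then reordering $L$ as $v_i\dots v_1v_{i+1}\dots x^-$ gives a longest path for which $L\not\subseteq A$.
\end{enumerate}

\noindent
{\bf The jellyfish.} Suppose $G$ is $2$-connected, has $\sigma_3(G)\ge n-1$, and has no spanning jellyfish. By \eqref{zfree}, no longest path has a $z$-free vertex. So $x$ dominates $H$, and by (i) and (ii) it dominates $L$. Also $x\ne x'$, as $x$ is not a cut vertex. Hence $v_p\not\sim x$, since otherwise the cycle $x\dots v_px$ gives a spanning jellyfish. Thus $x^+\notin B$. As $x$ dominates $H$ and $P$ is longest, $x^+$ has no neighbor in $H$. So $x^+\in A$. We have shown that $v_1\sim x^{++}$ for every longest path.

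Take $z\in H$ and apply this to the longest path $zx\dots v_1x^{++}\dots v_p$. Its first vertex with a neighbor off the path is again $x$. If $|L|\ge2$, we get $z\sim x^{--}$, contrary to the choice of $x$. So $x=v_2$, and symmetrically $x'=v_{p-1}$. Now $zv_2\dots v_{p-1}z$ is a cycle of length $p-1$, a contradiction.

\medskip\noindent
{\bf The broom.} By \eqref{zfree}, there is at most one $z$-free vertex for each $z\in H$. Using (ii), choose $P$ so that $L\subseteq A$ only if $x$ dominates $L$, and likewise for $L'$. By (i) and symmetry, we may assume that $L\subseteq A$, so $x$ dominates $L$.

Let $Z=H\setminus N(x)$. If $Z=\emptyset$, the path $x\dots v_p$ gives a spanning broom. Otherwise, for each $z\in Z$, the only $z$-free vertex is $x$. Hence $L'\subseteq B$, the vertex $x'$ dominates $L'$, and each $z\in Z$ is adjacent to all other vertices of $H$. Fix $z\in Z$ and $z'\in H\cap N(x)$.

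If $x=x'$, take a path that starts with $xz'$ and then runs through the clique $Z$. It misses only neighbors of $x$, so it gives a spanning broom.

Let $x\ne x'$. Then $z\sim x'$, as $x'$ is not $z$-free. We have $z\not\sim x^+$, since otherwise $z'z$ could be inserted after $x$. We have $x^+\notin A$, since otherwise $zz'x\dots v_1x^{++}\dots v_p$ is longer than $P$. As $x^+$ is not $z$-free, $x^+\in B$, that is, $v_p\sim x$. Since $L'\subseteq B$, any vertex of $L'$ can be made the last vertex of $P$ by reordering $L'$. The same argument then shows that it is adjacent to $x$. So the path that follows $x\dots x'z$ and then runs through the rest of $Z$ misses only neighbors of $x$.
\end{proof}

\section{Proof of Theorem~\ref{high}}\label{sechigh}

Suppose the theorem fails, and fix a sequence of counterexamples $G$ with $n\to\infty$. Each is $3$-connected and has $\sigma_4(G)\ge n+1$. All sets and graphs below depend on $n$, and asymptotic notation refers to this sequence. We pass to subsequences freely, so that $\mu(S)=\lim|S|/n$ exists for every set $S$ that we name. When we say that an object does not exist, we mean that it exists along no subsequence.

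A set $S$ is {\bf large} if $\mu(S)>0$, and {\bf small} otherwise. ``Almost all'' means all but a small set. Let $e(P,Q)$ be the number of adjacent ordered pairs in $P\times Q$. Call $(P,Q)$ {\bf sparse} if $e(P,Q)=o(n^2)$. For a subgraph $H$ of $G$ we use the following terms, with sparseness measured in $H$.
\begin{itemize}
\item $H$ is {\bf solid} if $\delta(H)=\Omega(n)$ and $V(H)$ has no partition into two large sets that form a sparse pair.
\item A {\bf hole} is a sparse pair $(P,Q)$ of large, possibly overlapping, sets with $\mu(P)+\mu(Q)\ge\mu(V(H))$. In a digraph, we count arcs from $P$ to $Q$.
\item A {\bf tight pair} is a pair $(Y,X)$ of disjoint sets such that $Y$ is large, $\mu(X)\le\mu(Y)$, and $(Y,V(H)\setminus X)$ is sparse.
\item $H$ is {\bf near-bipartite} if $V(H)$ has a partition into sets $A,B$ with $(A,A)$ and $(B,B)$ sparse.
\end{itemize}

A solid graph stays solid when a small set is deleted. It is connected and has minimum degree $\Omega(n)$, so its diameter is bounded. If $H$ is solid and near-bipartite, then moving $o(n)$ vertices makes the bipartite graph $H[A,B]$ have minimum degree $\Omega(n)$, and hence be solid. We also have:
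\begin{equation}\label{holetight}
\text{if $(P,Q)$ is a hole in a solid graph $H$, then $(P\cap Q,\,V(H)\setminus(P\cup Q))$ is a tight pair.}
\end{equation}
Indeed, the first of these two sets has measure at least that of the second, and it sends $o(n^2)$ edges to $P\cup Q$. If it were small, then $P,Q$ would partition $V(H)$ up to a small set, contrary to solidity.

The vertices of degree at most $n/4$ in $G$ contain no independent $4$-set. By Tur\'an's Theorem, if $(Y,Y)$ is sparse in $G$, then almost all vertices of $Y$ have degree above $n/4$. Therefore
\begin{equation}\label{quarter}
\text{every tight pair $(Y,X)$ of $G$ has $e(Y,X)\ge|Y|n/4-o(n^2)$ and $\mu(Y)\ge\mu(X)\ge1/4$.}
\end{equation}

\subsection{Paths that miss only prescribed vertices}

Call $H$ {\bf flexible} if, for every small set $K$ and all distinct $s,t\in V(H)\setminus K$, the graph $H-K$ has an $s,t$-path $P$ such that some vertex of $V(P)\cup K$ dominates $V(H)\setminus(V(P)\cup K)$.

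Let $H$ be bipartite with sides $A,B$ and $\mu(A)=\mu(B)$. A {\bf bipartite hole} is a sparse pair of large sets $P\subseteq A$, $Q\subseteq B$ with $\mu(P)+\mu(Q)\ge\mu(A)$. The {\bf imbalance} of $H$ with respect to $s,t$ is $|B|-|A|+|\{s,t\}\cap A|-1$. Interchanging $A$ and $B$ changes its sign.

\begin{lemma}\label{ham}
Let $\delta(H)=\Omega(n)$, and let $s,t$ be distinct vertices of $H$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $H$ has no hole, then it has a hamiltonian $s,t$-path.
\item Let $H$ be bipartite with sides of equal measure and no bipartite hole. Then $H$ is flexible, and it has a hamiltonian $s,t$-path if the imbalance is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A digraph with all indegrees and outdegrees $\Omega(n)$ and with no hole is hamiltonian. Otherwise, we apply Theorem~\ref{kot} with $\nu\to0$ slowly. We obtain a set $P$ violating its hypothesis, and $P$ forms a hole with the set of vertices having fewer than $\nu N$ inneighbors in $P$.

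For (a), direct every edge both ways. Replace $s$ and $t$ by one vertex with the outneighbors of $s$ and the inneighbors of $t$. This digraph has no hole, so it is hamiltonian.

For (b), first let the imbalance be $0$. If $s,t$ are on the same side, delete $s$ and replace it by a neighbor. So we may assume $s\in A$, $t\in B$ and $|A|=|B|$. The graph $H-s-t$ has a perfect matching. Indeed, if $P$ in one side violates Hall's condition, let $Q$ be the set of vertices on the other side with no neighbor in $P$. The minimum degree makes $P$ and $Q$ large, so they form a bipartite hole.

Add the pair $st$ to the matching. Form a digraph on the matched pairs, with an arc from $ab$ to $a'b'$ when $b\sim a'$, where $a,a'\in A$. It has no hole, and a hamiltonian cycle in it gives the required path.

For flexibility, note that the imbalance of $H-K$ is $o(n)$. We can make it $0$ by deleting neighbors, other than $s$ and $t$, of one vertex on the appropriate side.
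\end{proof}

The next lemma lets us leave out neighbors of the future center when space is short.

\begin{lemma}\label{optional}
Let $H$ be solid, and let $W\subseteq V(H)$ with $(W,W)$ sparse. Suppose $H$ has no tight pair $(Y,X)$ with $Y\cap W=\emptyset$. Then any two vertices $s,t$ of $H$ are joined by a path containing $V(H)\setminus W$.
\end{lemma}

\begin{proof}
Put $V=V(H)$. If $W$ is small, then $H$ has no tight pair at all, and we use \eqref{holetight} and Lemma~\ref{ham}(a). So let $W$ be large. If $H$ is near-bipartite, replace it by the solid graph $H[A,B]$. Thus $H$ is either bipartite or not near-bipartite.

\medskip\noindent
{\bf Step 1: edge weights.} We claim that for some constant $\lambda\ge1$ there are edge weights $f$ such that
\[
\frac1{\lambda n}\le f(uv)\le\frac\lambda n,\qquad
\pi(u):=\sum_{v\in N(u)}f(uv)\le1,\qquad \pi(u)=1\ \text{ for }u\notin W.
\]
Consider the network with a source, a sink, and a left and a right copy of $V$. Each ordered adjacent pair gives an arc from left to right, with the bounds required of $f$. The arcs from the source and the arcs to the sink have the bounds required of $\pi$. An unbounded arc returns from the sink to the source. Given a circulation, we obtain $f$ by averaging over the two arcs of each edge.

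Hoffman's condition holds trivially for node sets containing exactly one of the source and the sink. For all other node sets, it follows from the inequalities
\[
|P|+\tfrac1\lambda|V\setminus Q|\le|V\setminus Q|+\tfrac\lambda n\,e(P,Q)
\qquad\text{for all }P\subseteq V\setminus W,\ Q\subseteq V.
\]
If no constant $\lambda$ works, then along a subsequence some $P,Q$ violate this with $\lambda\to\infty$. Then $e(P,Q)<n|P|/\lambda$. So $(P,Q)$ is sparse, and some vertex of $P$ has $o(n)$ neighbors in $Q$. Hence $V\setminus Q$ is large, and $\mu(P)\ge\mu(V\setminus Q)>0$. Also $\mu(Q)\ge\mu(V\setminus P)\ge\mu(W)>0$. So $(P,Q)$ is a hole, and \eqref{holetight} contradicts the hypothesis. This proves the claim.

\medskip\noindent
{\bf Step 2: a random subset.} There is a constant $\rho>0$ with $\pi(u)\ge\rho$ for all $u$. Put each vertex $u$ into a set $U$ independently with probability $\pi(u)$. Then $V\setminus W\subseteq U$. Let $g(uv)=f(uv)/(\pi(u)\pi(v))$, so that $g=\Theta(1/n)$ on all edges. By Hoeffding's inequality, we can fix $U$ such that, uniformly for all $u,u'\in V$,
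\begin{equation}\label{sample}
\sum_{v\in N(u)\cap U}g(uv)=1+o(1),\qquad
|N(u)\cap N(u')\cap U|\ge\rho|N(u)\cap N(u')|-o(n).
\end{equation}
In particular, every vertex of $H$ has $\Omega(n)$ neighbors in $U$. If $H$ is bipartite, we also require that $U$ contains at least $\rho|S|-o(n)$ vertices of each of $S=W\cap A$ and $S=W\cap B$.

\medskip\noindent
{\bf Step 3:} {\em $H[U]$ is solid, and it is near-bipartite only if $H$ is bipartite.}
Suppose $U$ is $2$-colored so that all but $o(n^2)$ edges of $H[U]$ are monochromatic (respectively, bichromatic). Then $H[U]$ has $o(n^3)$ two-edge paths with ends of different colors. By \eqref{sample}, this remains true if the middle vertex may be anywhere in $V$. So almost every vertex of $V$ has $o(n)$ neighbors of one of the two colors.

Give each vertex of $V\setminus U$ the majority color of its neighbors in $U$ (respectively, the other color). As $V\setminus U\subseteq W$ spans $o(n^2)$ edges, all but $o(n^2)$ edges of $H$ are monochromatic (respectively, bichromatic). Both assertions follow.

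\medskip\noindent
{\bf Step 4: the path.} Let $(Y,X)$ be a tight pair of $H[U]$. By \eqref{sample}, the edges between $Y$ and $X$ have $g$-weight $|Y|+o(n)$. Up to $o(n)$, this is all of the weight at $X$. So $(X,U\setminus Y)$ is sparse. Since $H[U]$ is solid, $X\cup Y$ is almost all of $U$, and $H[U]$ is near-bipartite.

If $H$ is not bipartite, then Step 3 and \eqref{holetight} now show that $H[U]$ has no hole. We apply Lemma~\ref{ham}(a) to $H[U\cup\{s,t\}]$.

Let $H$ be bipartite. By \eqref{sample}, $\mu(A\cap U)=\mu(B\cap U)$. A bipartite hole $(P,Q)$ in $H[U]$ would give a tight pair $(P,(B\cap U)\setminus Q)$ missing the large set $Q$. So there is none. Add $s,t$ to $U$. The imbalance is $o(n)$, and by symmetry we may assume that the excess is in $A$.

If $W\cap A$ is large, remove the excess by deleting vertices of $(W\cap A\cap U)\setminus\{s,t\}$. Otherwise, as $(A\setminus W,B)$ is not tight, we have $\mu(B)>\mu(A)\ge\mu(B\cap U)$. In this case we add vertices of $B\setminus U$. Now apply Lemma~\ref{ham}(b).
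\end{proof}

\subsection{The extremal case}

\begin{lemma}\label{extremal}
$G$ does not have two vertex-disjoint tight pairs.
\end{lemma}

\begin{proof}
Suppose $(Y_1,X_1)$ and $(Y_2,X_2)$ are such pairs. By \eqref{quarter}, all four sets have measure $1/4$, and only $o(n^2)$ edges between $Y_i$ and $X_i$ are missing. The set $Y_1\cup Y_2$ spans $o(n^2)$ edges, and almost all of its vertices have degree $n/4+o(n)$. So any vertex of degree at most $n/4$ forms an independent $4$-set with three such vertices. Hence $\delta(G)\ge n/4-o(n)$, and every vertex has at least $n/20$ neighbors in one of the four sets.

By moving $o(n)$ vertices, we obtain a partition $A_1,B_1,A_2,B_2$ of $V(G)$ such that each $H_i=G[A_i,B_i]$ has minimum degree at least $n/20-o(n)$ and misses only $o(n^2)$ edges. So $H_i$ is solid and has no bipartite hole. Choose two disjoint edges between $H_1$ and $H_2$, and call them {\bf links}. Let $d_i=o(n)$ be the imbalance of $H_i$ with respect to the ends of the links. Name the sides so that $d_1,d_2\ge0$. Below, $j$ always denotes $3-i$.

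A {\bf reducer} for $H_i$ is a path of bounded length that avoids the ends of the links, has both ends in $B_i$, and has all its inner vertices (possibly none) in $H_j$. We claim that
\begin{equation}\label{reduce}
\text{there are no $d_i$ disjoint reducers for $H_i$; in particular, $d_i\ge1$.}
\end{equation}
Otherwise, start at one link end in $H_i$ and traverse the reducers in turn. Join them by disjoint short paths in $H_i$ that avoid the other link end. Consider the imbalance of the unused part of $H_i$, including the current endpoint, with respect to that endpoint and the other link end. An edge of $H_i$ does not change it, and a reducer lowers it by one. So Lemma~\ref{ham}(b) lets us finish at the other link end after covering $H_i$. Since $H_j$ is flexible, we obtain a spanning jellyfish. This proves \eqref{reduce}.

Moreover, no vertex $w$ has $n/60$ neighbors in each of $B_1$ and $B_2$. Otherwise, delete $d_i$ neighbors of $w$, other than link ends, from each $B_i$. By Lemma~\ref{ham}(b), the remaining vertices lie on a cycle, and this gives a spanning jellyfish.

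Suppose that some $w\notin A_i$ has at least $n/50$ neighbors in $B_i$. By the previous paragraph, $w\notin A_j$. We move $w$ to $A_i$. There are four possibilities.
\begin{itemize}
\item $w\in B_i$ is a link end. Then $d_i$ drops by $1$.
\item $w\in B_i$ is not a link end. Then $w$ lies on a one-edge reducer, so $d_i\ge2$ by \eqref{reduce}. The move lowers $d_i$ by $2$.
\item $w\in B_j$ is not a link end. Then $d_1$ and $d_2$ both drop by $1$.
\item $w\in B_j$ is a link end. Replace its link by an edge from $w$ to $A_j$ that is disjoint from the other link. Then $d_j$ is unchanged, and $d_i$ drops by $0$ or $1$.
\end{itemize}
In all cases $d_1,d_2\ge0$ still holds, so $|A_1|+|A_2|\le n/2+1$. Each move increases $|A_1|+|A_2|$, which initially is $n/2-o(n)$. So we can repeat the move only $o(n)$ times. Throughout, $\delta(H_i)\ge n/60$, and the two preceding paragraphs remain valid. When the process stops, every vertex outside $A_i$ has fewer than $n/50$ neighbors in $B_i$, for both $i$.

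Choose $i$ with $|A_i|+|B_i|\le n/2$, and put $k=\lfloor n/4\rfloor+1-|A_i|$. As $d_i\ge1$, we have $0\le|B_i|-|A_i|<2k$. So $k\ge1$ and $d_i\le2k$.

Take a maximal matching $M$ among the edges that avoid the link ends and have one end in $B_i$ and the other outside $A_i$. An edge of $M$ inside $B_i$ is a reducer. Two edges of $M$ going to $H_j$ form a reducer when joined by a short path in $H_j$, and these paths can be chosen disjoint. So $|M|<2d_i$ by \eqref{reduce}.

Let $K$ consist of $V(M)$ and the four link ends. Then $K$ is small, and $|K|\le4d_i+2\le10k$. The set $B_i\setminus K$ is independent, and all its neighbors lie in $A_i\cup K$. All but at most three of its vertices have degree above $n/4$, and so have at least $k$ neighbors in $K\setminus A_i$. Counting these edges gives $k(n/4-o(n))\le10k\cdot n/50$, a contradiction.
\end{proof}

\subsection{Choosing the center}

\begin{lemma}\label{flex}
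Let $H$ be a solid induced subgraph of $G$ such that $(V(H),V(G)\setminus V(H))$ is sparse. Then $H$ is flexible.
\end{lemma}

\begin{proof}
Every tight pair of $H$ is a tight pair of $G$. If there is none, we use \eqref{holetight} and Lemma~\ref{ham}(a). Otherwise, choose a tight pair $(Y,X)$ maximizing $\theta=\mu(Y)-\mu(X)$ over all subsequences. The maximum is attained, by a diagonal argument.

Let $v\in X$ have the most neighbors in $Y$, and put $W=N(v)\cap Y$. If no tight pair $(Y',X')$ of $H$ has $Y'\cap W=\emptyset$, then Lemma~\ref{optional}, applied to $H-K$, shows that $H$ is flexible with $v$ as the dominating vertex. So let $(Y',X')$ be such a pair, and put $\theta'=\mu(Y')-\mu(X')\ge0$.

Write $(Z_1,Z_2,Z_3)=(Y,X,V(H)\setminus(X\cup Y))$, and define $Z_1',Z_2',Z_3'$ from $(Y',X')$ in the same way. Put $S_{ij}=Z_i\cap Z_j'$ and $s_{ij}=\mu(S_{ij})$. Apart from $o(n^2)$ edges,
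\begin{equation}\label{nbrs}
N(S_{11})\subseteq S_{22},\qquad N(S_{13})\subseteq S_{22}\cup S_{23},\qquad N(S_{31})\subseteq S_{22}\cup S_{32}.
\end{equation}
Adding the definitions of $\theta$ and $\theta'$ gives
\begin{equation}\label{theta}
\theta+\theta'=2(s_{11}-s_{22})+(s_{13}-s_{23})+(s_{31}-s_{32}).
\end{equation}
Apply the maximality of $\theta$ to the pair $(S_{11}\cup S_{13}\cup S_{31},\,S_{22}\cup S_{23}\cup S_{32})$. With \eqref{theta}, this yields $s_{11}-s_{22}\ge\theta'\ge0$.

\medskip\noindent
{\bf Case 1:} $s_{11}>0$. Then $(S_{11},S_{22})$ is tight. Put $\xi=\mu(X)$. By \eqref{quarter}, $\mu(W)\ge\mu(Y)/(4\xi)$, and so
\[
\frac14\le s_{22}\le s_{11}\le\mu(Y)-\mu(W)\le(1-\xi)\Big(1-\frac1{4\xi}\Big)=\frac14-\frac{(2\xi-1)^2}{4\xi}.
\]
Hence $\mu(X)=\mu(Y)=1/2$ and $s_{11}=s_{22}=\mu(W)=1/4$. By \eqref{quarter}, only $o(n^2)$ edges between $S_{11}$ and $S_{22}$ are missing. No vertex of $X$ has more than $|W|$ neighbors in $Y$, so $(Y\setminus S_{11},S_{22})$ is sparse. Thus $(Y\setminus S_{11},X\setminus S_{22})$ is also tight, contrary to Lemma~\ref{extremal}.

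\medskip\noindent
{\bf Case 2:} $s_{11}=0$. Then $s_{22}=\theta'=0$. By \eqref{nbrs}, the maximality of $\theta$ applies to $(Y\cup S_{31},X\cup S_{32})$ and to $(S_{13},S_{23})$. It gives $s_{31}\le s_{32}$ and $s_{13}-s_{23}\le\theta$. By \eqref{theta}, both are equalities.

If $s_{31}>0$, then $(S_{31},S_{32})$ is a tight pair disjoint from $(Y,X)$. If $s_{13}>0$, then $(S_{13},S_{23})$ is a tight pair disjoint from $(Y',X')$. So Lemma~\ref{extremal} gives $s_{31}=s_{32}=s_{13}=s_{23}=\theta=0$. Up to small sets, this means $X=Y'$ and $Y=X'$. Since $H$ is solid, it is near-bipartite with sides $A,B$ of equal measure.

A bipartite hole $(P,Q)$ in $H[A,B]$ would give the disjoint tight pairs $(P,B\setminus Q)$ and $(Q,A\setminus P)$. So there is none, and $H$ is flexible by Lemma~\ref{ham}(b).
\end{proof}

\subsection{Completing the proof}

Repeatedly choose a vertex of least degree among the vertices that are neither equal nor adjacent to an earlier choice. The chosen vertices are independent, so at most three of them have degree $o(n)$. The closed neighborhoods of those are small. Hence, for some constant $\varepsilon>0$, almost all vertices have degree at least $\varepsilon n$. Let $L$ be the small set of vertices of degree less than $\varepsilon n/10$.

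Partition $V(G)\setminus L$ into the largest possible number $r$ of large sets, any two of which form a sparse pair. Each such set has measure at least $\varepsilon$, so this maximum exists. Every vertex outside $L$ has at least $\varepsilon n/(20r)$ neighbors in some part, and almost all have this many in their own part. After moving $o(n)$ vertices, the parts therefore induce solid graphs $H_1,\dots,H_r$.

We claim that $\alpha(G[L])+r\le4$. Certainly $\alpha(G[L])\le3$. If the claim fails, take a maximum independent set in $L$. Extend it to an independent $4$-set using one vertex from each of at most $r-1$ parts, where each added vertex has $o(n)$ neighbors outside its part. This is possible because the first set has at most $3\varepsilon n/10$ neighbors. The degree sum is at most $n-\varepsilon n+3\varepsilon n/10+o(n)<n$, a contradiction.

Form $G^+$ from $G$ by adding new vertices $z_1,\dots,z_r$ and making each $V(H_i)\cup\{z_i\}$ a clique. Then $\alpha(G^+)\le4$. Also $G^+$ is $3$-connected, and it is $4$-connected if $G$ is.

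\medskip\noindent
{\bf Case 1:} $G^+$ is hamiltonian. Take a shortest cycle $C$ in $G^+$ containing $L\cup\{z_1,\dots,z_r\}$. Between consecutive vertices of this set, $C$ has at most two vertices of each $H_i$. So $C$ is small. Each edge of $C$ that is not in $G$ and has no end $z_i$ lies within some $V(H_i)$. Replace these edges one at a time by paths of bounded length in $H_i$, avoiding all other vertices used so far. The resulting cycle, still called $C$, is small.

Let $s_i,t_i$ be the neighbors of $z_i$ on $C$, and put $K_i=(V(C)\cap V(H_i))\setminus\{s_i,t_i\}$. By Lemma~\ref{extremal}, we may assume that $H_2,\dots,H_r$ have no tight pairs, and so no holes. For $i\ge2$, use Lemma~\ref{ham}(a) to replace $s_iz_it_i$ by a hamiltonian $s_i,t_i$-path of $H_i-K_i$. Replace $s_1z_1t_1$ by the path in $H_1-K_1$ given by Lemma~\ref{flex}. We obtain a cycle of $G$ with a vertex that dominates all vertices off the cycle, a contradiction.

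\medskip\noindent
{\bf Case 2:} $G^+$ is not hamiltonian. By Theorem~\ref{tough}(a), $G$ is not $4$-connected, so $\sigma_4(G)\ge n+2$. By Theorem~\ref{tough}(b), $G^+$ is not $1$-tough. Since $G^+$ is $3$-connected and $\alpha(G^+)\le4$, it has a cut $T=\{t_1,t_2,t_3\}$ leaving exactly four components, and each of them is a clique.

No $z_i$ is in $T$, since its neighborhood is a clique and $T$ is a minimum cut. So $G-T$ has four components $D_1,\dots,D_4$. Each is either some $H_i-T$ or a clique in $L$, and each vertex of $D_j$ has degree at most $|D_j|+2$.

No $D_j$ of the form $H_i-T$ has a tight pair $(Y,X)$. Otherwise, some vertex of $Y$ has degree at most $|D_j|/2+o(n)$. Together with one vertex from each other component, it would give $\sigma_4(G)<n$. So, by \eqref{holetight} and Lemma~\ref{ham}(a), any two vertices of any $D_j$ are joined by a hamiltonian path of $D_j$.

By $3$-connectedness, every vertex of $T$ has a neighbor in $D_j$. If $|D_j|\ge2$, then any two vertices of $T$ have distinct neighbors in $D_j$. Thus any two vertices of $T$ are joined by a path whose interior is exactly $V(D_j)$.

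If each $D_j$ contained a nonneighbor of $t_1$, these four vertices would have degree sum at most $\sum_j(|D_j|+1)=n+1$. So $t_1$ dominates some component, say $D_4$. The cycle $t_1D_1t_2D_2t_3D_3t_1$ now gives a spanning jellyfish. This contradiction proves Theorem~\ref{high}.\qed

\bigskip\noindent
{\bf Concluding remarks.}
Theorems~\ref{main} and~\ref{broom} hold for every $n$, but we have proved Theorem~\ref{high} only for large $n$, and the proof gives no explicit $n_0$. We do not know whether the restriction on $n$ can be removed.

Kim, Kostochka and Luo~\cite{KKL} also asked for the minimum degree $g_k(n)$ that forces a spanning {\em octopus}, a subdivision of a jellyfish, in a $k$-connected graph. Since $g_k(n)\le f_k(n)$, Corollary~\ref{fk} and their construction give $g_k(n)=n/4+O(1)$ for every fixed $k\ge3$. We leave open its exact value, as well as the cases $k\le2$.

\end{document}
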